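\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\be}{\beta}
\newcommand{\hb}{\hat\beta}
\newcommand{\tb}{\tilde\beta}
\newcommand{\normp}[1]{\|#1\|_{\tilde\varphi}}
\numberwithin{equation}{section}

\title{A short proof of the oracle inequality for thresholding estimation of a Poisson intensity with infinite support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract }
This paper gives a short proof of the oracle inequality of Reynaud-Bouret and Rivoirard for the estimation of a Poisson intensity by random thresholds. The only external tool is the Laplace transform of a Poisson process. We show that the squared error of an empirical coefficient exceeds the squared threshold, on average, by at most an exponentially small multiple of its own variance. Such bounds can be summed directly over infinitely many coefficients. Rosenthal's inequality, the H\"older step and the separate treatment of regions of small mass are then no longer needed. The estimator and the leading constants are unchanged, and the remainder term is smaller and explicit.

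\section{Introduction}

\subsection{Motivations}
We consider the estimation of the intensity of a Poisson process on $\R$, when neither the intensity nor its support is assumed to be bounded.

Oracle inequalities for thresholding go back to Donoho and Johnstone \cite{dojo}, who treated Gaussian noise. For densities on $\R$, Juditsky and Lambert-Lacroix \cite{jll} used thresholds built from estimated variances. In the Poisson setting, Reynaud-Bouret and Rivoirard \cite{rr08} designed a threshold modelled on Bernstein's inequality. Their main result, Theorem 1 of \cite{rr08}, is an oracle inequality that holds whenever the threshold parameter $\ga$ exceeds $1$. Their maxiset results and their upper bounds on Besov balls rest on it.

The difficulty is that infinitely many coefficients are thresholded, so a deviation bound that is the same for all of them cannot be summed. In \cite{rr08}, after a model selection argument, the coefficients are split into two classes according to the mass of their support. On each class, H\"older's inequality separates a high moment from a probability. The moment is bounded by a Rosenthal inequality for Poisson integrals, obtained through infinite divisibility and a passage to the limit. The probability is bounded by Bernstein's inequality when the mass is large, and by a separate lemma on the number of points when it is small.

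The published version \cite{rr10} organizes this argument as a general theorem with three assumptions: a concentration inequality, a moment bound of Rosenthal type, and a condition that deals with the infinite support. The calibration study \cite{rr09} refers to \cite{rr10} for the proof. The method was adapted to densities in \cite{rrt} and to an interaction model by Sansonnet \cite{san}. We are not aware of an earlier proof of Theorem 1 of \cite{rr08} that avoids these ingredients, and our goal is to give one.

Let $n\geq1$ be an integer and let $f\in\mathbb{L}_1\cap\mathbb{L}_2$ be non-negative. We observe a Poisson process $N$ on $\R$ with mean measure $d\mu=nf(x)dx$, and we write $\int h\,dN=\sum_{T\in N}h(T)$. We only need Campbell's formula (see \cite{kin}, Section 3.2): if $h$ is bounded and measurable and $Y=\int h\,(dN-d\mu)$, then
\begin{equation}\label{campbell}
\forall\,t\in\R,\quad \E(e^{tY})=e^{L(t)},\quad\mbox{where } L(t)=\int(e^{th}-1-th)\,d\mu .
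\end{equation}
Since $h$ is bounded and $\mu$ is finite, this transform is finite everywhere and can be differentiated under the expectation and the integral. In particular, $\E(Y)=0$ and $\E(Y^2)=\int h^2d\mu$.

\subsection{The estimation procedure}
The procedure and the notations are those of \cite{rr08}. Let $(\p_\la)_{\la\in\Lambda}$ and $(\tp_\la)_{\la\in\Lambda}$ be two countable, linearly independent families in $\mathbb{L}_2$ such that
\begin{equation}\label{decom}
f=\sum_{\la\in\Lambda}\be_\la\tp_\la,\qquad \be_\la=\int\p_\la(x)f(x)dx .
\end{equation}
The loss is measured by $\normp{\sum_\la\alpha_\la\tp_\la}^2=\sum_\la\alpha_\la^2$. Fix a possibly infinite set $\Gamma_n\subset\Lambda$ such that $\p_\la$ is bounded for each $\la\in\Gamma_n$. For these indices, put
$$
\hb_\la=\frac1n\int\p_\la\,dN,\qquad
\hat V_{\la,n}=\frac1{n^2}\int\p_\la^2\,dN,\qquad
V_{\la,n}=\frac1n\int\p_\la^2(x)f(x)dx,\qquad
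b_\la=\frac{\|\p_\la\|_\infty}{n}.
$$
Thus $\hb_\la$ has mean $\be_\la$ and variance $V_{\la,n}=\E(\hat V_{\la,n})$. Given $\ga>0$, the threshold is
\begin{equation}\label{seuil}
\eta_{\la,\ga}=\sqrt{2\ga\tilde V_{\la,n}\log n}+\frac{\ga b_\la\log n}{3},\qquad
\tilde V_{\la,n}=\hat V_{\la,n}+\sqrt{2\ga\hat V_{\la,n}b_\la^2\log n}+3\ga b_\la^2\log n,
\end{equation}
and the estimator is
$$
\tilde f_{n,\ga}=\sum_{\la\in\Gamma_n}\tb_\la\tp_\la,\qquad \tb_\la=\hb_\la 1_{|\hb_\la|\geq\eta_{\la,\ga}} .
$$

\subsection{Overview of the paper}
Write $x_+=\max(x,0)$. An inequality between real numbers reduces the theorem to a bound on $\E[((1+\e)(\hb_\la-\be_\la)^2-\eta_{\la,\ga}^2)_+]$ for a single $\la$. Two observations provide this bound.

First, if $|h|\leq1$ and $Y=\int h\,(dN-d\mu)$ has variance at most $v$, then
$$
\E\Big[\big(Y^2-(\sqrt{2uv}+u/3)^2\big)_+\Big]\leq 7ve^{-u}
$$
for all $u\geq0$ (Lemma \ref{det}). Integrating Bernstein's tail bound would give a factor of order $v+u+1$, which is not summable over the coefficients. We obtain the factor $v$ by applying Chernoff's method with $y\sinh(ty)$, which vanishes to second order at $0$, in place of $e^{ty}$. Small masses then need no special treatment.

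Second, the amount by which the squared random threshold falls short of its deterministic counterpart is bounded pointwise by an excess of the same form, in which $Y$ is the error of the variance estimate. So estimating the variance only doubles the constant (Lemma \ref{rand}).

Several ingredients come from earlier work. The quantity $(1+\e)(\hb_\la-\be_\la)^2-\eta_{\la,\ga}^2$ appears in \cite{rr08}, as does the idea of applying one concentration inequality to both $\p_\la$ and $\p_\la^2$. Working one coefficient at a time is classical \cite{dojo}. Expected positive parts are a usual way to control remainders in model and bandwidth selection (see \cite{mas} and \cite{gl}), and our bound on $L$ and our choice of $t$ are those of the standard proof of Bernstein's inequality (see \cite{mas}, Chapter 2). Finally, Hsu, Kakade and Zhang \cite{hkz} and Minsker \cite{min} also replaced the exponential by a function vanishing to second order, namely $e^x-1-x$, in order to remove the dimension from matrix tail bounds.

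\subsection{Outlines}
Section \ref{main} states the main result. Section \ref{wave} gives its application to wavelet bases. All the proofs are in Section \ref{proofs}.

\section{The main result}\label{main}
For $\e>0$, consider the random variable
$$
\mathcal{O}_\e=\inf_{m\subset\Gamma_n}\left\{\left(1+\frac2\e\right)\sum_{\la\in\Lambda\setminus m}\be_\la^2+\e\sum_{\la\in m}(\hb_\la-\be_\la)^2+\sum_{\la\in m}\eta_{\la,\ga}^2\right\}.
$$

\begin{Th}\label{th1}
Under (\ref{decom}), for all $\ga>0$ and $\e>0$,
\begin{equation}\label{new}
\frac{\e}{2+\e}\,\E(\normp{\tilde f_{n,\ga}-f}^2)\leq\E(\mathcal{O}_\e)+14(1+\e)\,n^{-\frac{\ga}{1+\e}}\sum_{\la\in\Gamma_n}V_{\la,n}.
\end{equation}
Suppose in addition that, for some numbers $c_{\p,n}$ and $m_{\p,n}$,
\begin{equation}\label{hyp}
\sup_{\la\in\Gamma_n}\|\p_\la\|_\infty\leq c_{\p,n}\sqrt n,\qquad
\sup_{x\in\R}\,\mathrm{card}\{\la\in\Gamma_n:\ \p_\la(x)\neq0\}\leq m_{\p,n}\log n .
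\end{equation}
Then, for all $p\geq2$ and $q$ with $\frac1p+\frac1q=1$, and with $c_0=7/2$,
\begin{multline}\label{old}
\frac{\e}{2+\e}\,\E(\normp{\tilde f_{n,\ga}-f}^2)\leq\E(\mathcal{O}_\e)\\
+c_0(1+\e)p^2\|f\|_1c_{\p,n}^2m_{\p,n}\log(n)\left[n^{-\frac{\ga}{q(1+\e)}}+n^{-\frac\ga q}\big(\max(\|f\|_1,1)\big)^{\frac1q}\right].
\end{multline}
\end{Th}

Inequality (\ref{old}) is Theorem 1 of \cite{rr08}, where it is stated for $\ga/q>1+\e$ and with an unspecified absolute constant $c_0$. Inequality (\ref{new}) is stronger. The exponents $p$ and $q$, which came from H\"older's inequality, have disappeared, and so has the second term in the brackets, which came from the small masses. Moreover, (\ref{new}) requires nothing of the supports of the $\p_\la$'s.

\section{Biorthogonal wavelet bases and oracle inequalities}\label{wave}
The applications in \cite{rr08} use the biorthogonal spline bases of Cohen, Daubechies and Feauveau \cite{cdf}. There, $\Lambda=\{(j,k):\ j\geq-1,\ k\in\Z\}$, $\p_{(-1,k)}=1_{[k,k+1]}$, and $\p_{(j,k)}(x)=2^{j/2}\psi(2^jx-k)$ for $j\geq0$, where $\psi$ has compact support and takes finitely many values. The Haar basis is an example. For these bases, Theorem \ref{th1} quickly gives the comparison with the oracle risk (Theorem 2 of \cite{rr08}; as in \cite{rr10}, we let $C_1$ depend on $c$).

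\begin{Th}\label{th2}
Let $c\geq1$, $c'\in\R$, $\ga>c$ and $n\geq2$. Take $\Gamma_n=\{(j,k)\in\Lambda:\ 2^j\leq n^c(\log n)^{c'}\}$. Then
$$
\E(\normp{\tilde f_{n,\ga}-f}^2)\leq C_1\left[\sum_{\la\in\Gamma_n}\min(\be_\la^2,V_{\la,n}\log n)+\sum_{\la\notin\Gamma_n}\be_\la^2\right]+\frac{C_2\|f\|_1}{n},
$$
where $C_1$ depends only on $(\ga,c,\psi)$ and $C_2$ only on $(\ga,c,c',\psi)$.
\end{Th}

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{th1}}
Fix $\la\in\Gamma_n$, drop the indices and put $\xi=\hb-\be$. We first check that
\begin{equation}\label{point}
\frac{\e}{2+\e}(\tb-\be)^2\leq\min\left\{\Big(1+\frac2\e\Big)\be^2,\ \e\xi^2+\eta^2\right\}+\big((1+\e)\xi^2-\eta^2\big)_+ .
\end{equation}
If $|\hb|<\eta$, the left-hand side is $\frac{\e}{2+\e}\be^2$. It is at most each term of the minimum, since
$$\be^2\leq(|\xi|+\eta)^2\leq\Big(1+\frac1\e\Big)(\e\xi^2+\eta^2).$$
If $|\hb|\geq\eta$, the left-hand side is at most $\frac\e2\xi^2$, hence at most the second term of the minimum. For the first term, $\eta^2\leq(\be+\xi)^2\leq(1+\frac2\e)\be^2+(1+\frac\e2)\xi^2$ gives
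$$\frac\e2\xi^2\leq\Big(1+\frac2\e\Big)\be^2+(1+\e)\xi^2-\eta^2 .$$
This proves (\ref{point}). The infimum defining $\mathcal{O}_\e$ is attained by choosing the smaller term for each $\la\in\Gamma_n$, while each $\la\notin\Gamma_n$ contributes $\be_\la^2$ to the loss and $(1+\frac2\e)\be_\la^2$ to $\mathcal{O}_\e$. All terms being non-negative, we may sum and integrate:
\begin{equation}\label{reduc}
\frac{\e}{2+\e}\,\E(\normp{\tilde f_{n,\ga}-f}^2)\leq\E(\mathcal{O}_\e)+\sum_{\la\in\Gamma_n}\E\Big[\big((1+\e)(\hb_\la-\be_\la)^2-\eta_{\la,\ga}^2\big)_+\Big].
\end{equation}
To bound the last sum, we begin with a deterministic threshold.

\begin{Lemma}\label{det}
Let $h$ be measurable, with $\|h\|_\infty\leq1$ and $\int h^2d\mu\leq v$. Let $Y=\int h\,(dN-d\mu)$, $u\geq0$ and $z=\sqrt{2uv}+u/3$. Then
$$\E[(Y^2-z^2)_+]\leq7ve^{-u}.$$
\end{Lemma}

\begin{proof}
If $uv=0$, use $\E(Y^2)\leq v$. Otherwise, define $t\in(0,3)$ by $1/t=\sqrt{v/(2u)}+1/3$. Expanding the exponential in (\ref{campbell}) and using $k!\geq2\cdot3^{k-2}$, we get
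\begin{equation}\label{bern}
L(\pm t)\leq v\sum_{k\geq2}\frac{t^k}{k!}\leq\frac{vt^2}{2(1-t/3)}=t\sqrt{\frac{uv}{2}}=tz-u .
\end{equation}
For $y\geq z$,
$$
y^2-z^2\leq2y(y-z)\leq\frac{2y}{t}\sinh(ty-tz)\leq\frac{2e^{-tz}}{t}\,y\sinh(ty).
$$
The last expression is even and non-negative, so it bounds $(y^2-z^2)_+$ for every real $y$. Next, $L'(s)=\int h(e^{sh}-1)d\mu$ has the sign of $s$. Differentiating (\ref{campbell}) and using (\ref{bern}), we therefore have
$$
2\,\E[Y\sinh(tY)]=L'(t)e^{L(t)}-L'(-t)e^{L(-t)}\leq e^{tz-u}\big(L'(t)-L'(-t)\big)=2e^{tz-u}\int h\sinh(th)\,d\mu .
$$
Since $|th|\leq3$ and $\sinh(x)/x$ increases with $|x|$, the last integral is at most $tv\sinh(3)/3$. The lemma follows because $2\sinh(3)/3<7$.
\end{proof}

The next lemma replaces the variance by its estimate.

\begin{Lemma}\label{rand}
Let $g$ be measurable with $\|g\|_\infty\leq1$, and let $u\geq0$. Put $Z=\int g\,(dN-d\mu)$ and
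$$
v=\int g^2d\mu,\qquad \hat v=\int g^2dN,\qquad \tilde v=\hat v+\sqrt{2u\hat v}+3u,\qquad \tilde z=\sqrt{2u\tilde v}+\frac u3 .
$$
Then
$$\E[(Z^2-\tilde z^2)_+]\leq14ve^{-u}.$$
\end{Lemma}

\begin{proof}
Let $z=\sqrt{2uv}+u/3$. It is enough to show that
\begin{equation}\label{twice}
(Z^2-\tilde z^2)_+\leq(Z^2-z^2)_++\big((\hat v-v)^2-z^2\big)_+,
\end{equation}
because Lemma \ref{det} applies to the first term with $h=g$ and, as $\int g^4d\mu\leq v$, to the second with $h=g^2$.

Inequality (\ref{twice}) is clear if $\tilde z\geq z$. If $\tilde z<z$, then $v>\tilde v\geq2u>0$, so
$$
v-\tilde v=\frac{\sqrt v+\sqrt{\tilde v}}{\sqrt{2u}}\,(z-\tilde z)\geq2(z-\tilde z).
$$
Also, $2u\tilde v=2u\hat v+2u\sqrt{2u\hat v}+6u^2\leq(\sqrt{2u\hat v}+8u/3)^2$, so
$$
\tilde v-\hat v=\sqrt{2u\hat v}+3u\geq\tilde z .
$$
Adding these two inequalities gives $v-\hat v\geq2z-\tilde z>0$. Hence
$$(\hat v-v)^2-z^2\geq(z-\tilde z)(3z-\tilde z)\geq z^2-\tilde z^2,$$
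which implies (\ref{twice}).
\end{proof}

For $\la\in\Gamma_n$, apply Lemma \ref{rand} with $g=\p_\la/\|\p_\la\|_\infty$ and $u=\ga\log(n)/(1+\e)$. Then $\hb_\la-\be_\la=b_\la Z$, $V_{\la,n}=b_\la^2v$ and $\hat V_{\la,n}=b_\la^2\hat v$. Since $\ga\log n=(1+\e)u$, the definition (\ref{seuil}) gives $\tilde V_{\la,n}\geq b_\la^2\tilde v$, and then $\eta_{\la,\ga}\geq\sqrt{1+\e}\,b_\la\tilde z$. Consequently,
$$
\E\Big[\big((1+\e)(\hb_\la-\be_\la)^2-\eta_{\la,\ga}^2\big)_+\Big]\leq(1+\e)b_\la^2\,\E[(Z^2-\tilde z^2)_+]\leq14(1+\e)\,n^{-\frac{\ga}{1+\e}}\,V_{\la,n}.
$$
Together with (\ref{reduc}), this proves (\ref{new}). Finally, under (\ref{hyp}),
$$
\sum_{\la\in\Gamma_n}V_{\la,n}=\frac1n\int\sum_{\la\in\Gamma_n}\p_\la^2(x)f(x)dx\leq\|f\|_1c_{\p,n}^2m_{\p,n}\log n,
$$
and (\ref{old}) follows from $14\leq\frac72p^2$ and $q\geq1$. \qed

\subsection{Proof of Theorem \ref{th2}}
We use (\ref{new}) with $\e=(\ga-c)/(2c)$, so that $\ga/(1+\e)>c$. Since $\psi$ is bounded with compact support, there is a constant $C=C(\psi)$ such that $\sum_k\p_{(j,k)}^2\leq C2^j$ for all $j\geq-1$. Hence
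$$\sum_{\la\in\Gamma_n}V_{\la,n}\leq2C\|f\|_1\,n^{c-1}(\log n)^{c'},$$
and the remainder in (\ref{new}) is at most $\|f\|_1/n$ times a constant depending on $(\ga,c,c',\psi)$.

To bound $\E(\mathcal{O}_\e)$, take the deterministic set $m=\{\la\in\Gamma_n:\ \be_\la^2>V_{\la,n}\log n\}$. Let $K$ be the ratio of the largest to the smallest non-zero value of $|\psi|$. Then $\|\p_\la\|_\infty|\p_\la|\leq K\p_\la^2$, and integrating against $f/n$ gives $b_\la|\be_\la|\leq KV_{\la,n}$. For $\la\in m$, it follows that
$$b_\la^2\log n\leq\frac{K^2V_{\la,n}^2\log n}{\be_\la^2}\leq K^2V_{\la,n}.$$
By (\ref{seuil}), $\tilde V_{\la,n}\leq2\hat V_{\la,n}+4\ga b_\la^2\log n$, so $\eta_{\la,\ga}^2\leq8\ga\hat V_{\la,n}\log n+17(\ga b_\la\log n)^2$. As $2\log n\geq1$, we obtain
$$
\E(\mathcal{O}_\e)\leq\Big(1+\frac2\e\Big)\sum_{\la\in\Lambda\setminus m}\be_\la^2+(2\e+8\ga+17\ga^2K^2)\sum_{\la\in m}V_{\la,n}\log n .
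$$
The definition of $m$ now gives the result. \qed

\begin{thebibliography}{99}
\bibitem{cdf} Cohen, A., Daubechies, I., Feauveau, J.C. {\it Biorthogonal bases of compactly supported wavelets}, Comm. Pure Appl. Math. {\bf 45}(5), 485--560, (1992).
\bibitem{dojo} Donoho, D.L., Johnstone, I.M. {\it Ideal spatial adaptation by wavelet shrinkage}, Biometrika {\bf 81}(3), 425--455, (1994).
\bibitem{gl} Goldenshluger, A., Lepski, O. {\it On adaptive minimax density estimation on $\R^d$}, Probab. Theory Related Fields {\bf 159}, 479--543, (2014).
\bibitem{hkz} Hsu, D., Kakade, S.M., Zhang, T. {\it Tail inequalities for sums of random matrices that depend on the intrinsic dimension}, Electron. Commun. Probab. {\bf 17}, no. 14, (2012).
\bibitem{jll} Juditsky, A., Lambert-Lacroix, S. {\it On minimax density estimation on $\R$}, Bernoulli {\bf 10}(2), 187--220, (2004).
\bibitem{kin} Kingman, J.F.C. {\it Poisson processes}, Oxford University Press, 1993.
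\bibitem{mas} Massart, P. {\it Concentration inequalities and model selection}, Lecture Notes in Mathematics {\bf 1896}, Springer, 2007.
\bibitem{min} Minsker, S. {\it On some extensions of Bernstein's inequality for self-adjoint operators}, Statist. Probab. Lett. {\bf 127}, 111--119, (2017).
\bibitem{rr08} Reynaud-Bouret, P., Rivoirard, V. {\it Adaptive thresholding estimation of a Poisson intensity with infinite support}, arXiv:0801.3157, (2008).
\bibitem{rr09} Reynaud-Bouret, P., Rivoirard, V. {\it Calibration of thresholding rules for Poisson intensity estimation}, arXiv:0904.1148, (2009).
\bibitem{rr10} Reynaud-Bouret, P., Rivoirard, V. {\it Near optimal thresholding estimation of a Poisson intensity on the real line}, Electron. J. Stat. {\bf 4}, 172--238, (2010); arXiv:0810.5204.
\bibitem{rrt} Reynaud-Bouret, P., Rivoirard, V., Tuleau-Malot, C. {\it Adaptive density estimation: a curse of support?}, arXiv:0907.1794, (2009).
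\bibitem{san} Sansonnet, L. {\it Wavelet thresholding estimation in a Poissonian interactions model with application to genomic data}, arXiv:1107.4219, (2011).
\end{thebibliography}

\end{document}
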